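# Time machines: the range of the Principle of Minimal Action and the existence of self-consistent motions

Claude

*Autonomous unpublished manuscript*

## Abstract

Carlini, Frolov, Mensky, Novikov and Soleng showed that the planar self-consistent trajectories of a point-like ball which traverses a wormhole time machine once are local minima of the action. They conjectured that this link between the two principles is general. We show that for hard spheres every self-consistent history is an absolute minimum among the histories with the same sequence of events. This holds in three dimensions, for balls and mouths of finite size, and for any number of balls, traversals and collisions. For every non-constant smooth potential bounded below at large distances, including the Coulomb potential, we construct a self-consistent trajectory which is not even a local minimum. Finally, in a conical time machine of any angle, we prove that any finite system of sufficiently small elastic balls has a self-consistent evolution for all initial data outside an explicit set of measure zero.

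## 1 Introduction

General relativity has been known since Gödel [1] to admit spacetimes with closed time-like curves (CTCs). A traversable wormhole gives a simple example. Once its mouths are out of step in time, a body which enters one of them may leave the other early enough to meet itself [2]. Novikov's 'Principle of self-consistency' then admits a local solution of the laws of motion only if it is part of a global one [3, 4]. The standard test is an elastic ball aimed so as to knock its younger self off course [5].

Carlini et al. [6] proposed that this principle follows from the 'Principle of minimal action'. They treated a point particle with point mouths, one traversal and at most one collision, and checked that the planar self-consistent trajectories are local minima. They left the Coulomb interaction open and conjectured a general connection. Three-dimensional motions and repeated traversals were then studied in Ref. [7], and relativistic motions in Ref. [8]. The solutions found there also have at most one collision.

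Two questions remain. For which interactions are the self-consistent motions minima of the action? And do such motions exist for given initial data, when nothing is assumed about the number of collisions?

Section 2 sets out the model. In Section 3 we answer the first question for hard spheres, by means of an exact formula for the excess of the action. In Section 4 we show that the answer is the opposite for smooth potentials. Section 5 answers the second question for the conical wormhole of Ref. [9]. We compare with earlier work in Section 6, and two technical arguments are given in the Appendix.

## 2 The model

Space is flat, and the mouths are at rest and infinitely heavy. A mouth $B$ is either a point or a convex body with smooth boundary. Its partner is $A=gB$, where $g$ is a Euclidean isometry with linear part $G$. A ball whose centre reaches $x\in\partial B$ at time $t+\tau$ continues from $gx$ at time $t$. The reverse traversal is described by $g^{-1}$ and $-\tau$. Any number of wormholes may be present, and $g=\mathrm{id}$, $\tau=0$ describes a reflecting obstacle.

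Let $p^\mp$ be the momenta before and after a traversal, and $n$ the outward normal at the point of entry. The traversal rule is

$$G^{-1}p^+-p^-=\mu n,\qquad \mu\ge0,\qquad |p^+|=|p^-|. \tag{1}$$

For spherical mouths this is the type of rule used in Ref. [5]. Contacts across the throat of such a mouth are neglected. For a point mouth only the last equality is required.

Two balls, which may be copies of the same ball, touch when $x_1-x_2=\rho n$, where $\rho$ is the sum of their radii and $|n|=1$. The collision rule is

$$p_1^+-p_1^-=\mu n=-(p_2^+-p_2^-),\qquad \mu\ge0, \tag{2}$$

together with conservation of kinetic energy. For point particles ($\rho=0$) the impulse may have any direction. If several balls or obstacles touch at once, the impulses (1) and (2) of the separate contacts are added, and the total kinetic energy is conserved.

We call traversals and collisions *events*. An event is *simple* if it involves only one contact. A *history* consists of finitely many piecewise smooth world lines with prescribed initial and final positions and times, cut into *legs* of positive duration by finitely many events. Its *itinerary* records which mouths and copies touch in each event, and which events each leg joins. It does not record any positions or times.

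A history is *admissible* if no balls overlap and no centre lies inside a mouth. It is *self-consistent* if, in addition, the motion on each leg is uniform and the above rules hold at each event. As in Ref. [6], the hard-sphere action is

$$S=\sum_{\rm legs}\int \frac m2\,\dot x^2\,dt, \tag{3}$$

and comparison histories are not required to be admissible.

For a smooth potential $V$ we keep exactly the model of Ref. [6], with point mouths at $r_A\neq r_B$ and one traversal:

$$S=\int_{t_i}^{\bar t+\tau}\frac m2\dot r_1^2\,dt+\int_{\bar t}^{t_f}\frac m2\dot r_2^2\,dt-\int_{\bar t}^{\bar t+\tau}V(|r_2-r_1|)\,dt. \tag{4}$$

Here $r_1(t_i)$ and $r_2(t_f)$ are fixed, $r_1(\bar t+\tau)=r_B$, $r_2(\bar t)=r_A$, and $\bar t$ is varied.

## 3 The case of a 'hard-sphere' potential

### 3.1 The excess of the action

Let $H$ be self-consistent, and let $H'$ be any history with the same boundary data and itinerary. If a leg of $H$ has velocity $v$, momentum $p$ and energy $E$, then on the corresponding leg of $H'$

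$$\frac m2\dot x'^2=p\cdot\dot x'-E+\frac m2|\dot x'-v|^2 .$$

Let $\delta x$ and $\delta t$ denote the finite differences between corresponding ends of legs in $H'$ and $H$. Integration gives

$$S[H']-S[H]=\sum_{\rm legs}\Big\{\frac m2\int|\dot x'-v|^2dt+\big[p\cdot\delta x-E\,\delta t\big]_{\rm start}^{\rm end}\Big\}. \tag{5}$$

The brackets vanish at the initial and final points. We group the others by events.

All leg ends at one event have the same $\delta t$. This includes the two sides of a traversal, because $\tau$ is fixed. The terms in $\delta t$ therefore cancel by conservation of energy.

At a traversal, a displacement $\delta x=x'-x$ of the entry point displaces the exit point by $G\,\delta x$. By Eq. (1) the contribution is $\mu\,n\cdot(x-x')$. This is non-negative, since a convex body lies behind its tangent plane.

At a contact between two balls, Eq. (2) gives the contribution

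$$-\mu\,n\cdot(\delta x_1-\delta x_2)=\mu\rho\,(1-n\cdot n')=\tfrac12\mu\rho\,|n'-n|^2 .$$

Point mouths contribute nothing because $\delta x=0$ there, and point collisions contribute nothing because $\delta x_1=\delta x_2$. Hence

$$S[H']-S[H]=\sum_{\rm legs}\frac m2\int|\dot x'-v|^2dt+\sum_{\rm contacts}\frac{\mu\rho}2|n'-n|^2+\sum_{\rm traversals}\mu\,n\cdot(x-x'). \tag{6}$$

Every term on the right is non-negative.

For relativistic point particles we use $L(\dot x)=-m\sqrt{1-\dot x^2}$ and the relativistic $p$ and $E$. The integrand in Eq. (6) becomes $L(\dot x')-p\cdot\dot x'+E$. Since $L$ is strictly convex, this is positive unless $\dot x'=v$, and the rest of the argument is unchanged.

### 3.2 The converse and uniqueness

Suppose that $S$ is stationary at an admissible history whose events are simple. Variations inside the legs show that each leg is uniform. The remaining first variation is the sum of the brackets in Eq. (5).

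Varying the time of an event gives conservation of energy. Translating two colliding balls together shows that their impulses are opposite. For point particles and point mouths this is all that is required.

For finite bodies, varying the contact point shows that the impulse is normal. Conservation of energy then implies that the normal component of the relative velocity is either reversed or unchanged (at a traversal, after applying $G^{-1}$). Admissibility makes this component non-positive before the event and non-negative after it. So it is reversed in either case, and $\mu\geq0$. The history is self-consistent.

If $H$ and $H'$ are both self-consistent, Eq. (6) applies in both directions, so all its terms vanish. We have thus obtained the following.

**Result 1.** *For any number of hard spheres, wormholes, traversals and collisions, a self-consistent history is an absolute minimum of the action among the histories with its boundary data and itinerary. Two such self-consistent histories have the same velocity on every leg. Conversely, an admissible history with simple events which makes the action stationary is self-consistent, and hence an absolute minimum. The same holds for relativistic point particles.*

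Often the positions are unique too. Let the mouths be points or strictly convex, and let all events be simple with non-zero impulses. The vanishing of Eq. (6) then fixes the traversal points, and it forces the two partners in a collision to have the same $\delta x$. This vector is parallel to every leg which joins the collision to a mouth or to a boundary point. If each collision has two such legs which are not parallel, then $\delta x=0$ everywhere. If moreover no leg is at rest, the durations agree and $H'=H$.

In particular, the model of Ref. [6] has at most one colliding solution for given boundary data, planar or not, apart from purely collinear motions.

### 3.3 A trajectory with two self-collisions

Mensky and Novikov [7] suggested, from a preliminary analysis with two traversals, that two self-collisions are impossible for a point particle. They are possible with three traversals, so Result 1 covers new trajectories even in the original model.

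Put point mouths at $A=(-5,0)$ and $B=(5,0)$. Put collisions at $P_1=(-1,15)$ and $P_2=(1,15)$, at times $-\Delta/2$ and $\Delta/2$ respectively, where $0<\Delta<\tau$. The particle follows the route

$$\text{in}\to P_1\to B,\quad A\to B,\quad A\to P_2\to B,\quad A\to P_1\to P_2\to\text{out}.$$

Write $\ell=|P_1B|=\sqrt{261}$. The timing fixes the velocities from $P_1$ to $B$, from $P_1$ to $P_2$, and from $A$ to $P_1$:

$$v_1=\frac{2\ell+10}{2\tau+\Delta}\,\frac{(6,-15)}{\ell},\qquad v_2=\frac{(2,0)}{\Delta},\qquad v_3=\frac{2\,(4,15)}{\tau-\Delta}. \tag{7}$$

Momentum is conserved at $P_1$ if the incoming velocity is $v_0=v_1+v_2-v_3$. Energy is then conserved if

$$\Phi(\Delta)\equiv(v_1-v_3)\cdot(v_2-v_3)=0. \tag{8}$$

The conditions at $P_2$ follow by reflecting the first coordinate and reversing time.

As $\Delta\to0$, the first component of $v_1-v_3$ tends to $(30/\ell-2)/\tau<0$, so $\Phi\to-\infty$. As $\Delta\to\tau$, $\Phi\to+\infty$. Equation (8) therefore has a root. Both collisions are non-trivial, since $v_0$ differs from $v_1$ and from $v_2$.

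There are no other meetings. The legs $P_1B$ and $AP_2$ reach their crossing point simultaneously only if $v_1$ and $v_2$ have equal first components, and that would make $\Phi>0$. The incoming and outgoing legs lie above the others and exist at different times. The three traversals occur at different times because $|v_1|>10/\tau$.

## 4 The case of a smooth potential

For the action (4), the procedure proposed in Ref. [6] is to solve the equations of motion separately before, during and after the interval $[\bar t,\bar t+\tau]$. This leaves a reduced action $\Sigma$, depending on $\bar t$, $r_1(\bar t)$ and $r_2(\bar t+\tau)$, whose local minima are sought. We show that even this reduced principle misses self-consistent trajectories.

Let $V$ be smooth on $(0,\infty)$, non-constant, and bounded below at large distances. While both copies are present, their centre of mass $R$ moves uniformly, and $\xi=r_2-r_1$ obeys $\frac m2\ddot\xi=-\nabla V$.

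Appendix A.1 provides a solution $\xi(t)$ with a pair of conjugate points $t=\pm h_0$. It is either a circular orbit or a radial motion with a turning point at $t=0$. We place it in a plane orthogonal to $r_B-r_A$. Let $V''$ be the Hessian matrix of $V(|\xi|)$ along it, and consider

$$Q_h(\zeta)=\int_{-h}^h\Big(\frac m2\dot\zeta^2-\zeta\cdot V''\zeta\Big)dt,\qquad \zeta(\pm h)=0. \tag{9}$$

This form is positive definite for small $h$, but not for $h=h_0$. By Jacobi's theory [10] there is a first value $h_*$ at which it ceases to be positive definite, and a non-zero solution $\zeta_*$ of $\frac m2\ddot\zeta=-V''\zeta$ vanishes at $\pm h_*$.

**Self-consistency.** For $h\le h_*$ put $\tau=2h$ and $\bar t=-h$. Let $R$ move uniformly from $r_A-\xi(-h)/2$ to $r_B+\xi(h)/2$, and put $r_{1,2}=R\mp\xi/2$. Then $r_2(-h)=r_A$ and $r_1(h)=r_B$. Extend $r_1$ backwards and $r_2$ forwards as uniform motions, to fixed times $t_i<-h_*$ and $t_f>h_*$. This defines the boundary data.

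Both copies advance uniformly along $r_B-r_A$, and $\xi\ne0$, so neither meets a mouth at any other time.

For both kinds of orbit, $|\xi|$ and $|\dot\xi|$ are even in $t$. Also, $\dot\xi(h)+\dot\xi(-h)$ is orthogonal to $\xi(h)+\xi(-h)$ and to $r_B-r_A$, and hence to $\dot R$. It follows that $|\dot r_1(h)|=|\dot r_2(-h)|$, which is the traversal rule. Moreover,

$$\frac{\partial S}{\partial\bar t}=\frac m2\big(\dot r_2(-h)^2-\dot r_1(h)^2\big)+V(|\xi(-h)|)-V(|\xi(h)|)=0. \tag{10}$$

The trajectory is thus self-consistent and stationary.

**The second variation.** At fixed $\bar t$ the second variation of Eq. (4) is

$$Q(\eta)=m\int_{t_i}^{h}\dot\eta_1^2dt+m\int_{-h}^{t_f}\dot\eta_2^2dt-\int_{-h}^h(\eta_2-\eta_1)\cdot V''(\eta_2-\eta_1)\,dt, \tag{11}$$

where each $\eta_j$ vanishes at both ends of its own interval. First take $h=h_*$, and let $\eta_*=(-\zeta_*/2,\zeta_*/2)$, extended by zero. Integration by parts in the associated bilinear form gives

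$$Q(\eta_*,\eta)=\frac m2\big[\dot\zeta_*(-h)\cdot\eta_1(-h)+\dot\zeta_*(h)\cdot\eta_2(h)\big]. \tag{12}$$

Thus $Q(\eta_*)=0$. Since $\dot\zeta_*(\pm h_*)\neq0$, some $\eta$ has $Q(\eta_*,\eta)<0$. Then $Q(\eta_*+\epsilon\eta)<0$ for small $\epsilon>0$. After a piecewise linear rescaling of time in this test function, $Q$ still takes a negative value for all $h$ slightly below $h_*$.

For these $h$, the form $Q$ is positive definite on variations with $\eta_1(-h)=\eta_2(h)=0$. Indeed it then splits into $Q_h$ and purely kinetic terms. Hence $\Sigma$ is well defined and smooth near our trajectory. At fixed $\bar t$, its Hessian is the minimum of $Q$ for given $\eta_1(-h)$ and $\eta_2(h)$, and so it has a negative direction.

For $V=k/r$, the scaling $\xi\to\lambda\xi$, $t\to\lambda^{3/2}t$ allows us to reach any value of $\tau$. We conclude as follows.

**Result 2.** *Let $V$ be any non-constant smooth potential bounded below at large distances. For any positions of the mouths there are an interval of values of $\tau$, and boundary data for each of them, with a self-consistent trajectory which is a local minimum neither of $S$ nor of $\Sigma$. For the Coulomb potential of either sign this happens for every $\tau>0$.*

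## 5 The Cauchy problem in a conical time machine

### 5.1 Geometry and initial data

We now use the wormhole of Ref. [9]. In cylindrical coordinates $(r,\varphi,z)$, space is the wedge between the flat mouths $\varphi=0$ and $\varphi=\gamma$. The second mouth at time $t+\tau$ is identified with the first at time $t$. The angle $\gamma>0$ is arbitrary. The mouths are hinged on a rigid cylindrical frame $r\le a$, with $a>0$, from which balls rebound elastically.

There are $N$ balls, with masses $m_j$ and radii $b_j>0$. Their centres obey $r\ge a_j\equiv a+b_j$. We assume that the balls laid side by side cannot span the wedge:

$$\Gamma\equiv\sum_j2\arcsin(b_j/a_j)<\gamma. \tag{13}$$

Unroll the space by letting $\varphi$ take all real values, and call the result $\Omega$. Its distance $d$ is the Euclidean one if $|\Delta\varphi|\le\pi$, and is $[(r+r')^2+\Delta z^2]^{1/2}$ otherwise. Vectors and $|x|$ refer to the projection of $\Omega$ to ordinary space. Let $g$ be the rotation by $\gamma$.

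Ball $j$ is described by a curve $x_j(s)$ in $\Omega$, where $s$ is the reading of its own clock. Its copies are

$$y_{j,k}(t)=g^{-k}x_j(t+k\tau),\qquad k\in\mathbb Z. \tag{14}$$

Self-consistency means that these copies obey the ordinary laws of elastic balls in $\Omega$.

A *pair* $(j,l,k)$, with $(l,k)\ne(j,0)$, consists of ball $j$ at reading $s$ and ball $l$ at reading $s+k\tau$. We identify it with $(l,j,-k)$. Its separation is $d(s)=d\big(x_j(s),g^{-k}x_l(s+k\tau)\big)$, and its contact distance is $\rho=b_j+b_l$.

The initial data are uniform motions $x_j^0(s)$, with velocities $u_j$, which the balls must follow at all early readings. We call the data *non-resonant* if every $u_j$ has a non-zero component across the axis, and no $u_j$ is obtained from another $u_l$ by a rotation through a multiple of $\gamma$.

For such data the points $x_j^0(s)/|s|$ have limits in $\Omega$ as $s\to-\infty$. These limits and all their images under powers of $g$ are distinct. Hence, for every pair,

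$$\lim_{s\to-\infty}|s|^{-1}\,d\big(x_j^0(s),g^{-k}x_l^0(s)\big)>0. \tag{15}$$

Fix $s_0\le-1$ such that all incoming motions are clear of the frame for $s\le s_0$.

### 5.2 Soft balls and uniform estimates

For $0<\epsilon<a/2$, replace the hard contacts by the potential

$$V(d)=\epsilon^{-1}(\rho^2-d^2)_+^2,$$

where $(\cdot)_+$ denotes the positive part. Replace the frame by a smooth, convex, non-increasing potential $U_j(r)$ which vanishes for $r\ge a_j$ and diverges as $r\downarrow a_j-\epsilon$. Since now $r>b_j+a/2$, the inequality $d\le\rho$ implies $|\Delta\varphi|<\pi$.

Let $\chi(s)$ be smooth and non-increasing, equal to $1$ for $s\le1/\epsilon$ and to $0$ for $s\ge1/\epsilon+1$. Put $J=[s_1-1,\,1/\epsilon+1]$, where $s_1<s_0$ will be chosen below. We require $x_j=x_j^0$ for $s\le s_1-1$, and on $J$ we consider

$$m_j\ddot x_j=-\nabla U_j+\lambda\sum_{l,k}w\,|V'(d)|\,n,\qquad w=\chi(s)\chi(s+k\tau),\quad 0\le\lambda\le1. \tag{16}$$

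Here $n$ is the unit vector from the partner to $x_j(s)$. The sum is over the finitely many pairs with $s+k\tau\in J$.

Call a solution *quiet* if $\lambda V=0$ for every term of Eq. (16) in which one of the two readings is at most $s_1$. A quiet solution equals $x^0$ up to reading $s_1$. In the following estimates for quiet solutions, $C$ denotes constants independent of $\epsilon$, $\lambda$ and $s_1$.

**Energy.** Each pair acts during an interval of $s$. At its beginning $\lambda V=0$, and at its end $w=0$. Therefore the total change of energy over $J$ is

$$\sum_j\Big[\frac{m_j}2\dot x_j^2+U_j\Big]_J=-\lambda\sum_{\rm pairs}\int w\,\frac{dV}{ds}\,ds=\lambda\sum_{\rm pairs}\int V\,\frac{dw}{ds}\,ds\le0. \tag{17}$$

Consequently $\sum m_j|\dot x_j|\le\Pi$ at the right end of $J$, as well as at early readings, where $\Pi^2=(\sum m_j)(\sum m_ju_j^2)$.

**A virial inequality.** Let $f$ be a convex function on $\mathbb R^3$ which is smooth off the axis, invariant under rotations about it, and satisfies $|\nabla f|\le1$. Integrate the derivative of $\sum m_j\nabla f(x_j)\cdot\dot x_j$ from $-\infty$ to the right end of $J$. With $y=g^{-k}x_l(s+k\tau)$, we obtain

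$$\sum_j\int\Big(m_j\,\dot x_j\cdot f''\dot x_j+|U_j'|\,\partial_rf\Big)ds+\lambda\sum_{\rm pairs}\int w\,|V'|\,\big(\nabla f(x_j)-\nabla f(y)\big)\cdot n\,ds\le2\Pi. \tag{18}$$

Convexity and rotational symmetry make every term non-negative.

For $f=r$ we have $\dot x\cdot f''\dot x=r\dot\varphi^2$. For $f=(R^2+|x|^2)^{1/2}$ we have $f''\ge1/(3R)$ and $\partial_rf\ge r/(2R)$ in the region $|x|\le R$. Hence, for every $R>0$,

$$\int\dot\varphi_j^2\,ds\le C,\qquad \int_{|x_j|\le R}\big(\dot x_j^2+|U_j'|\big)ds\le CR,\qquad \lambda\int_{|x_j|,|y|\le R}w\,d\,|V'|\,ds\le CR. \tag{19}$$

The Cauchy–Schwarz inequality now gives

$$|\varphi_j(s')-\varphi_j(s)|\le C|s'-s|^{1/2}. \tag{20}$$

Let $\ell$ be the length travelled between readings $s$ and $s'$. Taking $R=|x_j(s)|+\ell$ in Eq. (19) gives $\ell^2\le C(|x_j(s)|+\ell)|s'-s|$, and so

$$\ell\le C\big(|x_j(s)|\,|s'-s|\big)^{1/2}+C|s'-s|. \tag{21}$$

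**Absence of early contacts.** Suppose that a pair has $d\le\rho$ at readings $\sigma$ and $\sigma+k\tau$, with $k\ge0$ and $\sigma\le s_1$. Up to reading $\sigma$ all balls follow their incoming lines, on which the angles are bounded.

Contact requires $|\varphi_l(\sigma+k\tau)-k\gamma-\varphi_j(\sigma)|<\pi$. By Eq. (20), $k\gamma\le C+C(k\tau)^{1/2}$, so $k\le C$. By Eq. (21), ball $l$ then travels at most $C|\sigma|^{1/2}$ between the two readings. Thus

$$d\big(x_j^0(\sigma),g^{-k}x_l^0(\sigma)\big)\le C|\sigma|^{1/2}. \tag{22}$$

Only finitely many pairs are involved, so Eqs. (15) and (22) imply $\sigma>-C$. We now fix $s_1$ below this bound. Then *in a quiet solution, $d>\rho$ whenever one of the two readings is at most $s_1$.*

### 5.3 Existence

We use the Leray–Schauder theorem [11] in the following form. Let $W$ be a bounded open neighbourhood of $0$ in a Banach space, and let $T$ be a continuous compact map on $\overline W$. If $F\ne\lambda T(F)$ for all $F\in\partial W$ and $\lambda\in[0,1]$, then $T$ has a fixed point in $W$.

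For $F\in L^1(J;\mathbb R^{3N})$, let $x^F$ solve $m_j\ddot x_j=-\nabla U_j+F_j$ with the given incoming data. The speeds and the values of $U_j$ are bounded in terms of $\|F\|$, so the solution exists on all of $J$. The map $F\mapsto x^F$ into continuous curves is continuous by Gronwall's inequality, and compact by the Arzelà–Ascoli theorem.

Let $T(F)$ be the sum in Eq. (16), evaluated along $x^F$. It has finitely many terms, each bounded and continuous in the positions. So $T$ is continuous and compact, and $\|T(F)\|<M$ for some $M=M(\epsilon)$ and all $F$.

Let $W$ be the set of $F$ with $\|F\|<M$ for which $d>\rho$ whenever both readings lie in $J$ and one is at most $s_1$. This set is open. It contains $0$, because the solution with $\lambda=0$ is quiet.

If $F\in\overline W$ and $F=\lambda T(F)$, then $d\ge\rho$ at those early readings, so $x^F$ is a quiet solution. By Section 5.2 the inequality is in fact strict, and $F\in W$. The theorem therefore gives a quiet solution of Eq. (16) with $\lambda=1$, for every $\epsilon$.

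In Appendix A.2 we let $\epsilon\to0$ and obtain a motion of hard balls, defined for all $s$ and satisfying Eq. (20). At reading $s$, ball $j$ is at external time $s-\tau\lfloor\varphi_j(s)/\gamma\rfloor$. By Eq. (20) this is bounded below for $s\ge s_1$. So at sufficiently early times only the incoming balls are present. This completes the proof of the following.

**Result 3.** *In a conical time machine with any $\gamma>0$ and $\tau>0$, consider any finite system of elastic balls of arbitrary masses satisfying Eq. (13). All non-resonant initial data have a globally self-consistent evolution. Each ball moves uniformly between isolated collisions, which obey the rules of Section 2, with simultaneous contacts allowed. At early times exactly the prescribed balls are present, and no closed world lines are introduced.*

## 6 Discussion

Result 1 extends the main result of Ref. [6] from local to absolute minima, and removes its restrictions on dimension, size, and numbers of traversals and collisions. It covers the solutions of Refs. [5, 7] and shows that the relativistic stationary points of Ref. [8] are minima.

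Its mechanism, convexity at fixed itinerary, is known for ordinary billiards from the work of Burago, Ferleger and Kononenko [12] and of Féjoz, Knauf and Montgomery [13]. Their trajectories are curves in one configuration space. Here the legs form a network with loops in time, and Eq. (6) shows that the convexity survives.

Result 2 shows that the conjecture of Ref. [6] fails in the form established there for hard spheres, in which minimization recovers all self-consistent trajectories. Loss of minimality at conjugate points is classical, and we used Jacobi's argument. What we add is that it occurs for every such potential, on trajectories obeying the wormhole conditions, and for the reduced action as well. Local minima remain self-consistent, but only stationarity can characterize all the solutions.

Konstantinov [14] objected that the matching conditions at the mouths are built into the variational problem. This is true of ours too, which is why existence is a separate question.

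For that question, the closest earlier result is due to Dolanský and Krtouš [9]. They found a consistent evolution for one ball in planar motion with $\pi/2<\gamma<\pi$, neglecting the hinge. They left open the repeated self-interactions which can occur at smaller angles. Result 3 allows every angle, three-dimensional motion and any number of balls, with a hinge of finite size. Paradoxical data have been proposed for other time machines and systems [15, 16], so existence is not automatic.

Fixed-point arguments for consistency are familiar [17], and their possible use for billiard balls is discussed in Ref. [18]. The difficulty is to bound the speeds and windings, and to keep the older copies from disturbing the initial data. We did this with a weight of Morawetz's type [19]. Similar convexity arguments are used for ordinary hard balls [20], and the passage from soft to hard contacts follows the penalty method [21].

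We have not settled the existence question of Ref. [5] for two separated spherical mouths. That geometry has a trapped orbit between the mouths, and our estimate (18) does not carry over to it.

## A Appendix

### A.1 Orbits with conjugate points

Suppose first that $V'(r_0)>0$ for some $r_0$. There is then a circular orbit of radius $r_0$, with $\omega^2=2V'(r_0)/(mr_0)$. The Jacobi field $\cos\omega t$, normal to its plane, vanishes at $t=\pm\pi/(2\omega)$.

Otherwise $V'\le0$ everywhere, and $V'(r_0)<0$ for some $r_0$. Take the radial solution with $r(0)=r_0$ and $\dot r(0)=0$. It is even in $t$. The function $u=\dot r$ is positive for $t>0$, and $\dot u(0)>0$. It is bounded by some $u_\infty$, because $mu^2/4=V(r_0)-V(r)$.

The function $u$ solves the radial Jacobi equation. Let $\zeta$ be the even solution of that equation with $\zeta(0)=1$. The Wronskian $\zeta\dot u-\dot\zeta u$ equals $\dot u(0)$, so for $t>0$

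$$\frac d{dt}\frac\zeta u=-\frac{\dot u(0)}{u^2}\le-\frac{\dot u(0)}{u_\infty^2}<0 .$$

Hence $\zeta$ vanishes at some $h_0>0$, and by symmetry at $-h_0$.

### A.2 The 'hard-sphere' limit

**Convergence.** By Eqs. (19)–(21), the soft solutions are uniformly bounded and equicontinuous on bounded intervals. Along a sequence $\epsilon\to0$ they converge locally uniformly to curves $x_j$ in $\Omega$, with $r\ge a_j$. The bound on $\int\dot\varphi_j^2$ and the bounds (20) and (21) on displacements pass to the limit. So does the exclusion of early contacts, which was deduced from them.

For $s$ in a bounded interval, Eq. (20) shows that only finitely many pairs can have $|\Delta\varphi|<\pi$. For these pairs $w=1$ when $\epsilon$ is small. All statements below refer to bounded intervals, and $C$ may depend on the interval.

**No overlap.** The last bound in Eq. (19) reads $\int d^2(\rho^2-d^2)_+\,ds\le C\epsilon$. In the limit, $d(s)$ therefore takes values only in $\{0\}\cup[\rho,\infty)$. It is continuous and exceeds $\rho$ at early readings. Hence $d\ge\rho$ always.

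**Contact forces.** For small $\epsilon$ we now have $d\ge\rho/2$, so Eq. (19) bounds both $\int|V'|\,ds$ and $\int|U_j'|\,ds$. Moreover

$$V=\frac{(\rho^2-d^2)_+}{4d}\,|V'|,\qquad U_j\le\epsilon|U_j'| ,$$

the latter by convexity. Thus all the potential energies tend to zero in $L^1$.

The velocities have uniformly bounded variation. By Helly's theorem they converge pointwise and boundedly along a subsequence, and we may assume that the force magnitudes converge weakly as measures. Labelling copies by $\alpha$ and $\beta$, we obtain

$$m_\alpha\ddot y_\alpha=\sum_\beta\mu_{\alpha\beta}\,n_{\alpha\beta}+\mu_\alpha\,e_r. \tag{23}$$

Here $n_{\alpha\beta}$ is the unit vector from $y_\beta$ to $y_\alpha$, and $e_r$ is the radial unit vector. The measures $\mu_{\alpha\beta}=\mu_{\beta\alpha}$ and $\mu_\alpha$ are non-negative. They are supported on the times of the corresponding contacts.

**Clusters are finite.** Fix a time $t_0$. A *cluster* is a maximal set of copies linked by contacts at that time. Each copy touches finitely many others. So an infinite cluster would contain an infinite chain of distinct copies, each touching the next. Their readings would tend to $+\infty$, since copies with early readings touch nothing.

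Among any $N+1$ consecutive members of the chain, choose a shortest stretch whose ends are copies $(j,k)$ and $(j,k')$ of the same ball. The angles of these ends differ by at most $\Gamma$. Therefore

$$|\varphi_j(t_0+k'\tau)-\varphi_j(t_0+k\tau)|\ge|k-k'|\,(\gamma-\Gamma).$$

The integral of $\dot\varphi_j^2$ between these readings is then at least $(\gamma-\Gamma)^2/\tau$. This would happen at arbitrarily late readings, contradicting the convergence of $\int\dot\varphi_j^2$. This is the only place where Eq. (13) is used.

**Collisions are elastic.** For $t$ near $t_0$ and small $\epsilon$, a cluster does not interact with any other copy, so its total soft energy is constant. The potential part tends to zero in $L^1$. Hence the kinetic energy $K$ of the limiting cluster is constant almost everywhere near $t_0$.

**Collisions are isolated.** For the cluster put

$$I(t)=\tfrac12\sum_\alpha m_\alpha|y_\alpha(t)-y_\alpha(t_0)|^2 .$$

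Near $t_0$, only contacts present at $t_0$ can occur. At a contact between two balls,

$$\big[y_\alpha-y_\alpha(t_0)-y_\beta+y_\beta(t_0)\big]\cdot n_{\alpha\beta}=\rho-\big[y_\alpha(t_0)-y_\beta(t_0)\big]\cdot n_{\alpha\beta}\ge0 .$$

At a contact with the frame, $[y_\alpha-y_\alpha(t_0)]\cdot e_r\ge0$ in the same way. Equation (23) thus gives $\ddot I\ge2K$. Since $I$ and $\dot I$ vanish at $t_0$, it follows that $I\ge K(t-t_0)^2$.

The Cauchy–Schwarz inequality gives $I\le K(t-t_0)^2$, with equality only for uniform motion. So the motion is uniform on each side of $t_0$. At $t_0$ itself, the jumps of momentum are the atoms of Eq. (23), and $K$ is conserved. These are the collision rules of Section 2.
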